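\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hlight}[1]{\textit{\textbf{#1}}}

\title[Non-amenable groups with a Gelfand pair are not Wiener]{A short proof that non-amenable groups with a Gelfand pair are not Wiener}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Carter and White states that a non-amenable locally compact group with a Gelfand pair is not Wiener if a suitable boundary representation is irreducible and its spherical function is not positive definite. We give a short proof, based on the Peter--Weyl theorem and an identity for matrices of finite rank. The proof does not use irreducibility, and we show that a spherical function of the required kind always exists. Hence no non-amenable group with a Gelfand pair is Wiener. The applications to automorphism groups of graphs and to reductive groups follow without any study of their principal series.
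\end{abstract}

\maketitle

\section{Introduction}

Wiener's Tauberian theorem \cite{Wie32} says that the functions in a proper closed ideal of $L^1(\mathbb{R})$ have Fourier transforms with a common zero. On a general locally compact group, irreducible unitary representations take the place of characters, and the conclusion of the theorem becomes a property that the group may or may not have.

\begin{dfn}
A locally compact group $G$ is \hlight{Wiener} if each proper closed two-sided ideal of $L^1(G)$ is annihilated by some non-zero topologically irreducible $*$-representation of $L^1(G)$.
\end{dfn}

Abelian groups have this property, as do nilpotent groups \cite{Lud79} and compactly generated groups of polynomial growth \cite{Los01}. Non-compact connected semisimple Lie groups do not; this result, usually credited to Duflo, is in \cite[Appendix]{Lep76}. Carter and White \cite{CW26} recently gave a general criterion for failure of the Wiener property, and used it to produce many totally disconnected examples. The purpose of this note is to give a simpler proof of their criterion.

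We work in the following setting. Let $G$ be a locally compact group with a compact subgroup $K$ and a closed subgroup $P$ such that $G=KP$. Let $\mu$ be the $K$-invariant probability measure on $G/P$, and let $c(g,\xi):=\frac{\mathrm{d}g\mu}{\mathrm{d}\mu}(\xi)$. For $z\in\mathbb{C}$, the \hlight{boundary representation} $\pi_z$ on $L^2(G/P)$ and its \hlight{spherical function} $\varphi_z$ are given by
\[
\pi_z(g)h(\xi):=c(g,\xi)^z\,h(g^{-1}\xi),\qquad
\varphi_z(g):=\langle\pi_z(g)\one,\one\rangle=\int_{G/P}c(g,\xi)^z\dd\mu(\xi).
\]
One calls $(G,K)$ a \hlight{Gelfand pair} if the $K$-bi-invariant functions in $C_c(G)$ commute under convolution. In that case Monod \cite{Mon20} proved that $G=KP$ for a maximal cocompact amenable subgroup $P$. The main theorem of Carter and White \cite[Theorem A]{CW26} concerns this choice of $P$ in a non-amenable group $G$. It states that $G$ is not Wiener if, for some $z$ with $0<\Re(z)<1/2$, the representation $\pi_z$ is topologically irreducible and $\varphi_z$ is not positive definite. Their theorem is a special case of part (i) of the following result.

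\begin{thmA}
Let $G$ be a locally compact group, $K$ a compact subgroup and $P$ a closed subgroup such that $G=KP$.
\begin{enumerate}[(i)]
\item If $\varphi_z$ is not positive definite for some $z$ with $0\le\Re(z)\le1$, then $G$ is not Wiener.
\item If $\mu$ is not $G$-invariant, then such a $z$ exists, and so $G$ is not Wiener.
\end{enumerate}
\end{thmA}

The proof in \cite{CW26} realises $\pi_z$ isometrically on an $L^p$-space and transfers irreducibility to that space using smooth vectors. It then applies a theorem of Godement \cite{God52} to see that the kernel in $L^1(G)$ is a maximal closed ideal, and compares this ideal with its adjoint. We need none of these steps. We take the ideal of functions that annihilate all two-sided translates of $\varphi_z$, and show that a unitary representation vanishing on it has $\varphi_z$ as a diagonal matrix coefficient. The only difficulty is to find a $K$-fixed vector. This comes from the fact that a matrix of finite rank can be rebuilt from finitely many of its rows and columns.

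The idea of obstructing the Wiener property with $\varphi_z$ is taken from \cite{CW26}, and our ideal is the one used there when the representation on $L^p$ is irreducible. The use of finite $K$-multiplicities to control ideals goes back to Godement \cite{God52}. The matrix identity that replaces his theorem is the classical skeleton decomposition; see, for example, \cite{GTZ97}.

Theorem A has the following consequences.

\begin{thmB}
The following groups are not Wiener:
\begin{enumerate}[(i)]
\item every non-amenable locally compact group $G$ that belongs to a Gelfand pair $(G,K)$;
\item every closed, non-compact, end-transitive subgroup $G\le\Aut(X)$, where $X$ is a connected locally finite graph with infinitely many ends;
\item $G=\mathbf{G}(F)$, where $F$ is a non-archimedean local field and $\mathbf{G}$ is a connected reductive $F$-group with a proper parabolic $F$-subgroup (for instance, $\mathbf{G}$ split and non-abelian).
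\end{enumerate}
\end{thmB}

Part (i) removes both hypotheses on $\pi_z$ from the theorem of Carter and White. Part (ii) and the split case of (iii) are \cite[Theorem B]{CW26}, where they are deduced from irreducibility and equivalence criteria for principal series. No result of \cite{CW26} is used below.

\section{Preliminaries on measures and representations}

We recall a few standard facts, for which \cite{Fol16} is a reference. Throughout this section and the next, $G$, $K$ and $P$ are as in Theorem A.

\subsection{Conventions}
Ideals are two-sided, and $e$ is the identity of $G$. We write $M(G)$ for the convolution algebra of complex Radon measures on $G$. It contains the point masses $\delta_g$, and it contains $L^1(G)$ as a closed ideal. The Haar probability measure of $K$ is written $\mathrm{d}k$ in integrals, and $\kappa$ when regarded as an element of $M(G)$.

\subsection{Unitary representations}\label{sec:unitary}
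A non-zero topologically irreducible $*$-representation of $L^1(G)$ is non-degenerate, so it is the integrated form of a continuous unitary representation $\sigma$ of $G$ \cite[\S3.2]{Fol16}. The formula $\sigma(\nu):=\int_G\sigma(g)\dd\nu(g)$ extends it to a homomorphism on $M(G)$, and $\sigma(\kappa)$ is the orthogonal projection onto the $K$-fixed vectors.

Let $R(K)$ be the space of those $u\in C(K)$ whose right translates span a finite-dimensional space. By the Peter--Weyl theorem, $R(K)$ is dense in $C(K)$. For a vector $v\ne0$, the continuous function $k\mapsto\langle\sigma(k)v,v\rangle$ is non-zero, so it cannot integrate to zero against all of $R(K)$. Thus $\sigma(u\kappa)\ne0$ for some $u\in R(K)$.

\subsection{Boundary representations}
Since $K$ is transitive on $G/P$, the image $\mu$ of $\mathrm{d}k$ under $k\mapsto kP$ is the only $K$-invariant Radon probability measure on $G/P$. Define $\rho(kp):=\Delta_P(p)/\Delta_G(p)$ for $k\in K$ and $p\in P$, where $\Delta$ denotes the modular function. This is well defined because $K\cap P$ is compact, and continuous because multiplication $K\times P\to G$ is a closed map. The quasi-invariant measure that \cite[\S2.6]{Fol16} associates with $\rho$ is $K$-invariant, hence a multiple of $\mu$. Therefore
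\[
c(g,xP)=\rho(g^{-1}x)/\rho(x).
\]
In particular, $c$ is a positive continuous cocycle on $G\times G/P$, and $c(k,\cdot)=1$ for $k\in K$. So $\pi_z$ preserves $C(G/P)$, and $K$ acts on this space by translation.

\section{Proof of Theorem A}

Fix $z$ with $0\le\Re(z)\le1$ and write $\varphi:=\varphi_z$. We use only three properties of this function, all of them classical for semisimple groups.

\begin{lem}\label{lem:phi}
\begin{enumerate}[(i)]
\item The function $\varphi$ is continuous, $\varphi(e)=1$ and $|\varphi|\le1$.
\item For $x,y\in G$ we have $\int_K\varphi(xky)\dd k=\varphi(x)\varphi(y)$.
\item For each $u\in R(K)$, the functions $x\mapsto\int_K\varphi(xky)u(k)\dd k$, indexed by $y\in G$, span a finite-dimensional space.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims in (i) are clear. For the third, put $s:=\Re(z)$ and note that $|c^z|=c^s\le sc+1-s$, while $\int c(g,\cdot)\dd\mu=1$.

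For $u\in C(K)$ and $h\in C(G/P)$, set $T_uh(\xi):=\int_Ku(k)h(k^{-1}\xi)\dd k$. Then
\begin{equation}\label{eq:T}
\int_K\varphi(xky)u(k)\dd k=\langle\pi_z(x)\,T_u\,\pi_z(y)\one,\one\rangle .
\end{equation}
Every point of $G/P$ has the form $lP$ with $l\in K$, and
\[
T_uh(lP)=\int_Ku(lk)\,h(k^{-1}P)\dd k .
\]
For $u=1$ this gives $T_uh=\langle h,\one\rangle\one$, and \eqref{eq:T} becomes (ii). For $u\in R(K)$ it shows that $l\mapsto T_uh(lP)$ lies in the span of the right translates of $u$. So $T_u$ has finite rank, and \eqref{eq:T} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
We assume that $G$ is Wiener and show that $\varphi$ is positive definite. For $\nu\in M(G)$ and $x,y\in G$, put
\[
\Phi_\nu(x,y):=\int_G\varphi(xgy)\dd\nu(g).
\]
We have $|\Phi_\nu|\le\|\nu\|$ and $\Phi_{\alpha*\nu*\beta}(x,y)=\iint\Phi_\nu(xa,by)\dd\alpha(a)\dd\beta(b)$, so $J:=\{\nu:\Phi_\nu=0\}$ is a closed ideal of $M(G)$. The closed ideal $J\cap L^1(G)$ of $L^1(G)$ is proper, since $\varphi$ is continuous and non-zero. It is therefore annihilated by a non-zero unitary representation $\sigma$. If $\nu\in J$, then $\sigma(\nu)\sigma(f)=\sigma(\nu*f)=0$ for all $f\in L^1(G)$, so $\sigma(\nu)=0$ by non-degeneracy. In other words,
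\begin{equation}\label{eq:transfer}
\Phi_\alpha=\Phi_\beta\quad\Longrightarrow\quad\sigma(\alpha)=\sigma(\beta)\qquad(\alpha,\beta\in M(G)).
\end{equation}

We first show that $\sigma(\kappa)\ne0$. As in Section \ref{sec:unitary}, choose $u\in R(K)$ such that $\nu:=u\kappa$ satisfies $\sigma(\nu)\neq0$. By Lemma \ref{lem:phi}(iii), finitely many of the functions $\Phi_\nu(\cdot,y)$, say $\Phi_\nu(\cdot,y_j)$, form a basis for the span of them all. On a finite-dimensional space of functions, every linear functional is a linear combination of point evaluations. Applying this to the coordinate functionals of our basis, we obtain finitely many $x_i\in G$ and $\lambda_{ij}\in\mathbb{C}$ such that
\[
\Phi_\nu(x,y)=\sum_{i,j}\lambda_{ij}\,\Phi_\nu(x,y_j)\,\Phi_\nu(x_i,y)\qquad(x,y\in G).
\]
By Lemma \ref{lem:phi}(ii),
\begin{align*}
\Phi_\nu(x,y_j)\,\Phi_\nu(x_i,y)
&=\iiint\varphi(x\,a\,y_j\,k\,x_i\,b\,y)\dd k\dd\nu(a)\dd\nu(b)\\
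&=\Phi_{\nu*\delta_{y_j}*\kappa*\delta_{x_i}*\nu}(x,y).
\end{align*}
Hence \eqref{eq:transfer} gives
\[
0\ne\sigma(\nu)=\sum_{i,j}\lambda_{ij}\,\sigma(\nu)\sigma(y_j)\,\sigma(\kappa)\,\sigma(x_i)\sigma(\nu),
\]
and so $\sigma(\kappa)\ne0$.

Now take a unit vector $v$ with $\sigma(\kappa)v=v$, and let $g\in G$. By Lemma \ref{lem:phi}(ii) again,
\[
\Phi_{\kappa*\delta_g*\kappa}(x,y)=\varphi(x)\varphi(g)\varphi(y)=\varphi(g)\,\Phi_\kappa(x,y).
\]
So $\sigma(\kappa)\sigma(g)\sigma(\kappa)=\varphi(g)\sigma(\kappa)$ by \eqref{eq:transfer}. It follows that $\varphi(g)=\langle\sigma(g)v,v\rangle$, and this function of $g$ is positive definite.
\end{proof}

This completes the proof of the theorem of Carter and White. For part (ii) we differentiate at $z=0$. The integral that appears is, up to sign, the relative entropy familiar from Furstenberg's work \cite{Fur63}.

\begin{proof}[Proof of Theorem A(ii)]
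Suppose that $\varphi_{it}$ is positive definite for every $t\in\mathbb{R}$, and let $g\in G$. Then $\varphi_{it}(g)+\varphi_{it}(g^{-1})$ is real for all $t$. Its derivative at $t=0$ is $i\big(L(g)+L(g^{-1})\big)$, where
\[
L(g):=\int_{G/P}\log c(g,\xi)\dd\mu(\xi)\in\mathbb{R}.
\]
Thus $L(g)+L(g^{-1})=0$. But $\log c\le c-1$, with equality only when $c=1$. So $L\le0$ on $G$, and $L(g)=0$ only if $g\mu=\mu$. Hence $\mu$ is $G$-invariant.
\end{proof}

\begin{rem}
The argument in \cite[Corollary 2.8]{CW26}, which shows that the relevant ideal is not $*$-closed, requires $\varphi_z(g^{-1})\ne\overline{\varphi_z(g)}$ for some $g$. This is stronger than the failure of positive definiteness. For example, on $\mathrm{Sp}(n,1)$ with $n\ge2$ and for small real $z>0$, the function $\varphi_z$ is real and symmetric but not positive definite \cite{Kos69}. The proof above applies to such $z$ as well.
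\end{rem}

\section{Proof of Theorem B}

By Theorem A(ii), it suffices in each case to find a decomposition $G=KP$ for which $\mu$ is not $G$-invariant.

\subsection{Proof of Theorem B(i)}
By Monod's theorem \cite{Mon20}, there is a closed amenable subgroup $P$ with $G=KP$. Suppose that $\mu$ is $G$-invariant, and let $G$ act continuously and affinely on a non-empty compact convex subset of a locally convex space. Then $P$ fixes a point $w$, and $G$ fixes the barycentre $\int_{G/P}gw\dd\mu(gP)$. So $G$ is amenable, contrary to assumption. \qed

\medskip

This argument covers every non-amenable group of the form $KP$ with $K$ compact and $P$ closed and amenable. Second countable groups with such a decomposition are characterised by a relative Liouville property in \cite{WY26}.

\subsection{Proof of Theorem B(ii)}
We use two structural results.
\begin{itemize}
\item (Nevo \cite{Nev91}.) Let $X$ be a connected locally finite graph with infinitely many ends, such that $\Aut(X)$ is non-compact and transitive on the ends. Then $\Aut(X)$ acts continuously on a locally finite biregular tree $T$. Moreover, there are an equivariant homeomorphism from the space of ends of $X$ onto $\partial T$, and an equivariant map $\tau$ with finite fibres from the vertices of $X$ to those of $T$.
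\item (Burger--Mozes \cite[Lemma 3.1.1]{BM00}.) If a closed non-compact subgroup of $\Aut(T)$ is transitive on $\partial T$, then so is each of its vertex stabilisers.
\end{itemize}

Choose a vertex $v$ in the image of $\tau$, and let $K$ be its stabiliser in $G$. This closed subgroup preserves the non-empty finite set $\tau^{-1}(v)$, so it is compact. Hence the homomorphism $G\to\Aut(T)$ is proper, and its image is closed and non-compact. It follows that $K$ is transitive on $\partial T$. If $P$ is the stabiliser in $G$ of an end, then $G=KP$ and $G/P\cong\partial T$. Since $\partial T$ is infinite, $\mu$ has no atoms.

As $G$ is non-compact, there are $g_n\in G$ and $\xi,\eta\in\partial T$ such that $g_nv\to\xi$ and $g_n^{-1}v\to\eta$. For an end $\omega\ne\eta$, the rays from $g_n^{-1}v$ to $\omega$ pass within a bounded distance of $v$. So the rays from $v$ to $g_n\omega$ pass within a bounded distance of $g_nv$, and $g_n\omega\to\xi$. By dominated convergence, $g_n\mu\to\delta_\xi\ne\mu$ in the weak$^*$ topology. Thus $\mu$ is not $G$-invariant. \qed

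\subsection{Proof of Theorem B(iii)}
Let $P$ be the group of $F$-points of a minimal parabolic $F$-subgroup. The Iwasawa decomposition provides a compact subgroup $K$ with $G=KP$; see \cite[\S3.5]{Car79}. The group $G$ is unimodular. The group $P$ is not, since its unipotent radical is non-trivial and is contracted by an element of a maximal split torus of $P$. An invariant Radon measure on $G/P$ exists only if $\Delta_G|_P=\Delta_P$ \cite[\S2.6]{Fol16}, so $\mu$ is not $G$-invariant. \qed

\end{document}
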